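\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}[1]{\langle #1\rangle}

\begin{document}
\title{Step sizes alone reach the spectral threshold in cubic tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noisy gradient ascent on the likelihood of a Gaussian $3$-tensor with a planted rank-one spike. Local algorithms of this kind are expected to need a signal-to-noise ratio of order $N^{1/2}$. Spectral methods need only $N^{1/4}$, which is believed to be optimal in polynomial time. The local methods known to close this gap smooth the landscape, enlarge the parameter space, or store an average of the trajectory. We show that none of this is necessary. There is a sequence of nonnegative step sizes, chosen without looking at the data, with which the unmodified iteration finds the spike in polynomial time, from every initial point, at signal-to-noise ratio $N^{1/4+\eps}$. Equivalently, the Euler scheme for Langevin dynamics, with a fixed time step, reaches the spectral exponent by changing its temperature alone. The proof makes use of the spurious local maxima. Near such a point, long steps turn the eigenspaces of the Hessian into a memory in which third derivatives can be combined and averaged.
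\end{abstract}
\maketitle

\section{Introduction}

Local optimization methods are often much worse than spectral methods at finding a planted signal in high dimensions. The usual explanation is that the signal is too flat near a typical point to be seen by an algorithm that keeps one iterate and follows the gradient there. We show that, in the standard example of this phenomenon, such an algorithm can match the spectral exponent. It only has to choose its step sizes well, and it can choose them before seeing the data.

The example is tensor principal component analysis \cite{MR}. We observe
\[
Y=\lambda v^{\otimes 3}+W,
\]
where $v\in\mathbb S^{N-1}$ is unknown and $W$ is the symmetrization of an array of independent $\mathcal N(0,1/N)$ variables. Up to scaling, the log-likelihood is
\[
H(x)=\tfrac13\,Y[x,x,x],\qquad x\in\mathbb S^{N-1},
\]
where brackets denote contraction. The goal is to make the correlation $m(x)=\g{x,v}$ close to $1$. The signal-to-noise ratio $\lambda$ is normalized as in \cite{BGJ}.

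The maximizer of $H$ is correlated with $v$ once $\lambda$ is a large constant \cite{MR}. Sum-of-squares and spectral methods succeed in polynomial time at $\lambda=N^{1/4}$, up to logarithmic factors \cite{HSS,HSSS}, and there is good evidence that this exponent cannot be improved \cite{HKPRSS,KWB}. Local methods behave differently. Ben Arous, Gheissari and Jagannath \cite{BGJ} proved that Langevin dynamics and gradient flow, started uniformly on the hemisphere around $v$, succeed when $\lambda\ge N^{1/2+\eps}$. For $\lambda\le N^{1/2-\eps}$ they found a free energy well around the equator. It traps Langevin dynamics with a Gibbs initialization for a stretched exponential time, and they conjectured that a uniform initialization is trapped too. The same exponent governs tensor power iteration over the times for which it has been analyzed \cite{WZ}. The scale $N^{1/2}$ is now called the local threshold \cite{WEM}.

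Several modified local methods go below this threshold. One can smooth the landscape \cite{ADGM,DNGL}, average gradients over replicas \cite{BCR}, or overparameterize \cite{DGLF}. One can also average a Langevin trajectory over time, as shown by Wei, Damian and Lee \cite{WDL} and by Das and Schramm \cite{DS1,DS2}. The latter reach $\lambda\asymp N^{1/4}$ by restarting the chain from its time average. Each of these methods changes the objective or keeps more than the current point. Das and Schramm \cite[\S1.3]{DS1} ask, on the hypercube, whether changing the temperature is enough by itself. On the sphere, Khoury \cite{Kh} proved that the diffusion stays near the equator for any polynomial time under schedules whose inverse temperature is small on average, and left unrestricted schedules open.

We prove that, for the discrete-time chain on the sphere, a schedule is enough. The state of the algorithm is one unit vector, the objective is $H$, and the noise has a fixed size. With a suitable sequence of step sizes, the chain finds $v$ in polynomial time at $\lambda=N^{1/4+\eps}$, from every initial point: see Theorem~\ref{thm:main}. To our knowledge this is the first guarantee below the local threshold by a power of $N$ for the unmodified iteration. Some of the steps are much longer than the usual stability limit allows. Such steps are known to accelerate gradient descent on convex problems \cite{Young,LF,AGZ,AP}. Here they change which signals can be found.

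The proof has two parts. We first show that the chain can reach the spike from any approximate local maximum that satisfies two conditions on the second and third derivatives: see Section~\ref{sec:general}. We then show that every approximate local maximum either satisfies these conditions or is easy to deal with: see Section~\ref{sec:points}. Since the second statement is uniform over the sphere, we never need to know which local maximum the chain has found.

\section{Statements of main results}

Let $\Pi(z)=z/|z|$, and let $\nabla H(x)=Y[x,x]-Y[x,x,x]\,x$ be the gradient of $H$ on the sphere. We consider the chain
\begin{equation}\label{eq:chain}
X_{t+1}=\Pi\big(X_t+\eta_t\nabla H(X_t)+\sigma Z_t\big),\qquad Z_t\sim\mathcal N(0,I/N)\ \text{ independent}.
\end{equation}
With $\sigma=\sqrt{2h}$ and $\eta_t=h\beta_t$, this is the Euler scheme with time step $h$ for Langevin dynamics at inverse temperature $\beta_t$.

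Fix $\eps\in(0,1/4]$. Throughout, $N$ is large and $N^{1/4+\eps}\le\lambda\le N$. A \emph{schedule} is a finite sequence of step sizes $\eta_t\ge0$. A random schedule is \emph{admissible} if it is independent of $W$ and $(Z_t)$, its law depends only on $N$ and $\eps$, and its length and entries are at most $N^{C}$ for some $C=C(\eps)$. We write $\Q_x$ for the joint law, given $W$, of the schedule and the chain started at $x$.

Let $\|W\|$ be the supremum of $|W[x,y,z]|$ over unit vectors. By a standard net argument there is an absolute constant $K\ge1$ such that $\|W\|\le K$ with probability at least $1-e^{-2N}$. Our target is the cap
\[
\mathcal V=\{x:\ m(x)>0,\ |v-m(x)x|\le 16K/\lambda\},
\]
on which $m(x)=1-O(\lambda^{-2})$.

\subsection{Recovery from arbitrary initial data}

\begin{theorem}\label{thm:main}
There are a constant $C=C(\eps)$, a noise level $\sigma=N^{-C}$ and an admissible schedule with the following property. For every unit vector $v$ and every $\lambda\in[N^{1/4+\eps},N]$, with probability at least $1-e^{-N}$ over $W$,
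\[
\inf_{x\in\mathbb S^{N-1}}\Q_x\big(X_t\in\mathcal V\text{ for some }t\big)\ge1-e^{-N}.
\]
\end{theorem}

By Fubini's theorem and rotation invariance, the randomness of the schedule can be removed.

\begin{corollary}
For each $\lambda$ as above there is a deterministic schedule, with polynomially bounded length and entries, such that for every $v$ the chain started from the uniform measure visits $\mathcal V$ with probability at least $1-2e^{-N}$.
\end{corollary}

A visit is easy to recognize, because $|H-\lambda m^3/3|\le K/3$. If we stop the chain when $H(X_t)\ge\lambda/3-K$ for the first time, then it stops no later than its first visit to $\mathcal V$, and at a point with $m=1-O(1/\lambda)$.

\begin{remark}\label{rem:scope}
The theorem has three limitations. First, it relies on the discretization. It does not decide the conjecture of \cite{BGJ} for the diffusion, or the annealing question in continuous time. Second, it treats order three only. For order $k\ge4$, the third derivative at $x$ contains the spike with a factor $m(x)^{k-3}$, and we have no lower bound on this factor at the local maximum found by the chain. Third, the exponent of the running time is very large. The result identifies a threshold and is not a practical method.
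\end{remark}

\subsection{General conditions for recovery}\label{sec:general}

For a point $x$, let $P$ be the projection onto $x^\perp$ and let $w=Pv$. On $x^\perp$ define
\[
\hat B=3H(x)I-2PY[x]P,\qquad \T(u,u')=PY[u,u'].
\]
Thus $\hat B$ is minus the Hessian of $H$. We call $x$ \emph{$\kappa$-stationary} if $|\nabla H(x)|\le\kappa$ and $\hat B\succeq-\kappa I$. Let $B$ be the positive part of $\hat B$, and let $\mu$ be the spectral measure of $B$ at $w$, so that $\g{w,f(B)w}=\int f\,d\mu$. Set
\[
b=170K,\qquad \delta=1/\log N,\qquad \ell=\lceil1/\eps\rceil+1.
\]

The first condition says that the spike is spread over several parts of the spectrum. The constants $c_0,C_0>0$ below are fixed in Theorem~\ref{thm:check}.

\begin{definition}
A point satisfies \textbf{Condition 1} if $\|B\|\le b/2$ and there are $y_0,\dots,y_{3\ell+1}$ in $\delta\mathbb Z\cap[c_0,b/2+\delta]$, at mutual distances at least $c_0$, with $\mu([y_a-\delta,y_a+\delta])\ge c_0\delta$ for all $a$.
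\end{definition}

The second condition is a weighted form of the estimate behind tensor unfolding. For symmetric operators $A,A'$ on $x^\perp$ and an orthonormal basis $(e_j)$ of $x^\perp$, let
\[
\mathcal M(A,A')\,z=\sum_j\T\big(Ae_j,\,A'\,\T(e_j,z)\big).
\]

\begin{definition}
A point satisfies \textbf{Condition 2} if, for all $N$-Lipschitz functions $f,f':\R\to[-1,1]$, there is $\gamma\in[-N,N]$ such that
\[
\Big\|\mathcal M\big(f(B),f'(B)\big)-\gamma I-\lambda^2\Big(\int f\,d\mu\Big)\Big(\int f'\,d\mu\Big)ww^{\top}\Big\|\le C_0\big(\sqrt{N\log N}+\lambda\big).
\]
\end{definition}

From now on $q$ is a large integer depending on $\eps$, and
\begin{equation}\label{eq:scales}
\Lambda=N^q,\qquad\kappa=\Lambda^{-6},\qquad\sigma=\kappa^{20}.
\end{equation}

\begin{theorem}\label{thm:local}
If $q$ is large enough, there is an admissible schedule such that the following holds whenever $\|W\|\le K$. From every $\kappa$-stationary point satisfying Conditions 1 and 2, the chain visits $\mathcal V$ with probability at least $(\log N)^{-C}$.
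\end{theorem}

\subsection{Points satisfying Conditions 1 and 2}\label{sec:points}

We say that $x$ has an \emph{outlier} if $B$ has one eigenvalue in $[70K,N]$, with a unit eigenvector $e$ satisfying $\g{e,v}\ge1/2$, and all its other eigenvalues lie in $[0,4K]$.

\begin{theorem}\label{thm:check}
There are $c_0,C_0>0$, depending only on $\eps$, such that with probability at least $1-e^{-N}$ we have $\|W\|\le K$ and every $\kappa$-stationary point lies in $\mathcal V$, has an outlier, or satisfies Conditions 1 and 2.
\end{theorem}

\begin{proposition}\label{prop:reach}
There is an admissible schedule such that, whenever $\|W\|\le K$, the chain ends at a $\kappa$-stationary point with probability at least $1/2$, from every initial point.
\end{proposition}

Lemma~\ref{lem:outlier} gives an admissible schedule that visits $\mathcal V$ with probability at least $c/\log N$ from any $\kappa$-stationary point with an outlier. Theorem~\ref{thm:main} follows from these statements. Let an attempt consist of the schedule of Proposition~\ref{prop:reach}, followed by that of Theorem~\ref{thm:local} or that of Lemma~\ref{lem:outlier}, chosen by a fair coin. On the event of Theorem~\ref{thm:check}, an attempt visits $\mathcal V$ with probability at least $(\log N)^{-C}$ wherever it starts. Concatenate $N^2$ independent attempts.

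\subsection{Ideas of proofs}

Near a stationary point, a step of size $\eta$ acts on the displacement $u$ approximately as
\begin{equation}\label{eq:Phi}
\Phi_\eta(u)=u-\eta Bu+\eta\,\T(u,u).
\end{equation}
The linear part of a sequence of steps is the polynomial $\prod(1-\eta_tB)$. We use such polynomials to amplify and damp separate bands of the spectrum of $B$, so that each band can hold a vector of its own. The quadratic part moves information between bands. Two steps commute to first order, but a direct computation gives
\begin{equation}\label{eq:comm}
\Phi_{\eta'}(\Phi_\eta(u))-\Phi_\eta(\Phi_{\eta'}(u))=\eta\eta'(\eta-\eta')\,\T(Bu,Bu)+O(|u|^3).
\end{equation}
By swapping steps we can therefore evaluate $\T$ on vectors of our choice. We use the noise as a source of Gaussian vectors and arrange an \emph{experiment} whose signed mean is $\T$ applied to a product of $\ell$ operators of the form $\mathcal M$. By Condition 2 this mean points towards the spike when $\lambda^2\gg\sqrt N$. This is where the exponent $1/4$ enters.

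The mean is polynomially smaller than a single outcome, so the experiment must be repeated and the outcomes added up. This is the main difficulty. The polynomials available to us have only real roots, so none of them is close to a constant on a band unless the steps do very little. Each repetition therefore damages the sum stored so far. We insert further steps, with roots in a bit-reversed order, which undo most of this damage after any number of repetitions that has few nonzero binary digits. There are more than enough such numbers, and we run the experiment only at those times.

Several ingredients have earlier sources. The bit-reversed order is that of stable Chebyshev iteration \cite{LF,AGZ}, and moving nodes to produce a weight is standard in potential theory \cite{ST}. Identities like \eqref{eq:comm}, and the tree expansions they generate, belong to the theory of composition methods \cite{HLW}. Realizing a signed combination by sampling is familiar from quantum error mitigation \cite{TBG}. That oscillation of gradient descent produces a drift governed by third derivatives was observed in \cite{BGVV,DNL}. Abbe and Sandon \cite{AS} make stochastic gradient descent emulate other algorithms by designing the objective; here the objective is given.

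\section{Preliminaries: local expansions and polynomial filters}

In Sections 3--5 we assume $\|W\|\le K$, so that $\|Y\|\le2N$. The event that $|Z_t|>2$ at one of polynomially many times has probability at most $e^{-cN}$. We discard it without comment, except when taking expectations.

\subsection{The chain in a chart}

Fix $x$, and write nearby points as $\Pi(x+u)$ with $u\in x^\perp$. Let $r=\sqrt{1+|u|^2}$ and $F(u)=-rP\nabla H(\Pi(x+u))$. Since the gradient is orthogonal to $x+u$, a step of \eqref{eq:chain} is the map
\begin{equation}\label{eq:chart}
u\longmapsto\frac{u-\eta F(u)+\sigma rPZ}{1+\eta\g{F(u),u}+\sigma r\g{Z,x}}.
\end{equation}
Explicitly, $-F(u)=r^{-1}PY[x+u,x+u]-r^{-3}Y[x+u,x+u,x+u]\,u$. For $|u|\le1$ this gives $DF(u)=\hat B+O(N|u|)$ and
\begin{equation}\label{eq:F}
F(u)=-\nabla H(x)+\hat Bu-\T(u,u)+O\big(N|u|^3+|\nabla H(x)|\,|u|^2\big).
\end{equation}

A \emph{kick of size $\rho$} is a run of $(\rho/\sigma)^2$ steps with $\eta=0$. Its \emph{direction} $Z=(\sigma/\rho)\sum Z_t$ has law $\mathcal N(0,I/N)$. Our kick sizes are integer powers of $N$ in $[\sigma,1/N]$.

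\begin{lemma}\label{lem:chart}
Let $x$ be $\kappa$-stationary and suppose $(1+\eta)N^2(|u|+\kappa)\le1$.
\begin{enumerate}
\item A step of size $\eta$ maps $u$ to $\Phi_\eta(u)+O\big((1+\eta)^2N^2(|u|^3+\kappa)\big)$.
\item $\nabla H(\Pi(x+u))=-Bu+O(N|u|^2+\kappa)$.
\item Let $1\le L\le1/\rho$. Outside an event of probability $2L^{-2}+e^{-cN}$, a kick of size $\rho$ has $|Z|\le2$ and maps $u$ to $u+\rho PZ+O(\rho|u|+L\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:chart}, \eqref{eq:F}, $\|B-\hat B\|\le\kappa$ and $\sigma\le\kappa$. For the third, let the kick start at $X_0$. Then $X_t=\Pi(\tilde X_t)$, where $\tilde X_0=X_0$ and $\tilde X_{t+1}=\tilde X_t+\sigma|\tilde X_t|Z_t$. This is a martingale, and $\E|\tilde X_t-X_0|^2=(1+\sigma^2)^t-1\le2\rho^2$ during the kick. Its final value differs from $X_0+\rho Z$ by $\sigma\sum_t(|\tilde X_t|-1)Z_t$, whose mean square is at most $2\rho^4$. Apply Chebyshev's inequality and pass to the chart.
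\end{proof}

\subsection{Real-rooted filters with a prescribed envelope}

A \emph{word} is a finite sequence of positive step sizes. Its \emph{multiplier} is $p(y)=\prod_j(1-\eta_jy)$. Its \emph{gain} is the largest supremum on $[0,b]$ of $|p|$ for a consecutive subword. Every step size in a word is at most $(1+\text{gain})/b$.

Let $L,n$ be powers of two with $Ln=2^d$. Let $\phi$ be uniform on $\{\phi\in[0,2\pi):\cos(2^d\phi)\le1/2\}$, a set of relative measure $2/3$. For $0\le j<2^d$ put $\phi_j=\phi+2\pi\,\mathrm{rev}(j)/2^d$, where $\mathrm{rev}$ reverses the $d$ binary digits. For an interval $I$ of indices define
\[
\Theta_I(s)=\prod_{j\in I}(2\cos s-2\cos\phi_j).
\]
If $I$ is an aligned dyadic block of size $2^i$, the angles $(\phi_j)_{j\in I}$ are equally spaced. Hence
\begin{equation}\label{eq:block}
\Theta_I(s)=2\cos(2^is)-2\cos(2^i\phi_j)\qquad\text{for any }j\in I.
\end{equation}
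Every interval is a union of at most $2d$ such blocks, and so is its complement. The full product at $s=0$ is at least $1$. Therefore
\begin{equation}\label{eq:ratio}
|\Theta_I(s)|\le4^{2d},\qquad|\Theta_I(0)|\ge4^{-2d}.
\end{equation}

\begin{lemma}\label{lem:filter}
There is an absolute constant $C_1$ with the following property. Let $\psi\in C^4[0,b]$ with $\psi(0)=0$, and suppose $L\ge C_1d(1+\|\psi\|_{C^4})$. There are a word $(\eta_j)_{j<2^d}$ and a function $s(y)$, not depending on $\phi$, such that for every interval $I$ and every $y\in[0,b]$,
\begin{equation}\label{eq:filter}
\Big|\prod_{j\in I}(1-\eta_jy)\Big|=e^{O(1)}\exp\Big(\frac{|I|}L\,\psi(y)\Big)\frac{|\Theta_I(s(y))|}{|\Theta_I(0)|},
\end{equation}
where the $O(1)$ term is at most $1$ in absolute value. In particular, any $L$ consecutive steps form a word of gain at most $2^{8d+2}\max e^{\psi}$.
\end{lemma}

\begin{proof}
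Put $y(\theta)=\frac b2(1-\cos\theta)$ and expand $\psi(y(\theta))=\psi_0+\sum_{k\ge1}\psi_k\cos k\theta$. Define
\[
S(\theta)=\theta-\frac1L\sum_{k\ge1}\psi_k\sin k\theta .
\]
Then $\|S-\mathrm{id}\|_{C^2}\le C\|\psi\|_{C^4}/L$, so $S$ is an odd diffeomorphism of the circle. Let $\theta_j=S^{-1}(\phi_j)$, $\eta_j=1/y(\theta_j)$ and $s(y(\theta))=S(\theta)$ for $\theta\in[0,\pi]$. By \eqref{eq:ratio} no $\theta_j$ vanishes, and
\[
1-\eta_jy(\theta)=\frac{2\cos\theta-2\cos\theta_j}{2-2\cos\theta_j}.
\]
Consider the periodic function
\[
f_\theta(s')=\log\left|\frac{\sin\frac12(\theta-S^{-1}(s'))}{\sin\frac12(S(\theta)-s')}\right|.
\]
Its singularity at $s'=S(\theta)$ is removable, and its derivative is $O(\|S-\mathrm{id}\|_{C^2})$, because the divided differences of $S-\mathrm{id}$ have $C^1$ norm of that order. From $\log|2\sin(\alpha/2)|=-\sum_k\cos(k\alpha)/k$, its mean is
\[
\frac1{2\pi}\int_0^{2\pi}\log\Big|2\sin\frac{\theta-\theta'}2\Big|\,S'(\theta')\,d\theta'=\frac{\psi(y(\theta))-\psi_0}{2L}.
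\]
The sum of $f_\theta(\phi_j)$ over a dyadic block is a Riemann sum on equally spaced points. It differs from the size of the block times the mean by at most the total variation of $f_\theta$, which is $O(\|\psi\|_{C^4}/L)$. Since $S$ is odd,
\[
\log\frac{|2\cos\theta-2\cos\theta_j|}{|2\cos S(\theta)-2\cos\phi_j|}=f_\theta(\phi_j)+f_{-\theta}(\phi_j).
\]
Sum over the at most $2d$ blocks of $I$, and subtract the same identity at $\theta=0$. This gives \eqref{eq:filter} with an error $O(d\|\psi\|_{C^4}/L)$ in the exponent. The bound on the gain follows from \eqref{eq:ratio}.
\end{proof}

Take $n=1$, apply the lemma to $\psi/2$, and run the resulting word twice. By \eqref{eq:block} we obtain the following.

\begin{corollary}\label{cor:basic}
Suppose $\psi(0)=0$, $|\psi|\le\log N$ and $\|\psi\|_{C^4}\le(\log N)^{6}$. There is a random word of polylogarithmic length and gain at most $N^2$ whose multiplier is $e^{\psi(y)}A(y)$, where $0\le A\le C$ and $\mathbb P(A(y)\le\zeta)\le C\zeta^{1/4}$ for all $y\in[0,b]$ and $\zeta>0$.
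\end{corollary}

\section{On weak and strong recovery}

To reach $\mathcal V$, it is enough to find a point whose gradient is weakly correlated with the spike. The gradient itself may be tiny. The \emph{exit schedule} is one step of size $\Lambda^4$ followed by $N^4$ steps of size $N^{-2}$.

\begin{lemma}\label{lem:exit}
Suppose $|\nabla H(x)|\ge N\Lambda^{-4}$ and $\g{v,\nabla H(x)}\ge N^{-1/10}|\nabla H(x)|$. Then the exit schedule started at $x$ visits $\mathcal V$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The first step lands within $O(1/N)$ of $\Pi(\nabla H(x))$, so it achieves $m\ge N^{-1/10}/2$. Consider any point outside $\mathcal V$ with $m\ge N^{-1/10}/2$. There $\nabla H=\lambda m^2w+PW[x,x]$, and $\gamma:=\lambda m^2|w|\ge2K$, as one sees by treating $m\ge1/2$ and $m<1/2$ separately. Thus $\g{v,\nabla H}\ge\gamma|w|/2$ and $|\nabla H|\le3\gamma/2$. A step of size $\eta=N^{-2}$ increases $m$ by at least
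\[
\tfrac12\eta\gamma|w|-\eta^2|\nabla H|^2-C\sigma\ \ge\ \tfrac14\eta\gamma|w|-C\sigma\ \ge\ N^{-3}.
\]
This cannot happen $N^4$ times in a row.
\end{proof}

\begin{lemma}\label{lem:outlier}
There is an admissible schedule that visits $\mathcal V$ with probability at least $c/\log N$ from every $\kappa$-stationary point with an outlier.
\end{lemma}

\begin{proof}
Use a kick of size $N^{-10}$, then $j$ steps of size $1/(4K)$ with $j$ uniform in $\{1,\dots,\lceil\log N\rceil\}$, and then the exit schedule. Each of the $j$ steps has a multiplier of modulus in $[16,N]$ at the outlier, and at most $1$ on the rest of the spectrum. So with probability at least $c/\log N$ the total multiplier $p$ at the outlier has $|p|\in[N^2,N^3]$. By Lemma~\ref{lem:chart} and induction, the displacement stays $O(N^{-7})$, each step makes an error $O(N^{-13})$ relative to its linear part, and the displacement after the $j$ steps is
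\[
u=N^{-10}p\,\g{Z,e}\,e+O(N^{-10}\log N).
\]
With probability at least $1/10$, the number $p\g{Z,e}$ is negative and $|\g{Z,e}|\ge N^{-1/2}$. Then the gradient has norm at least $N^{-9}$ and direction $e+o(1)$, and Lemma~\ref{lem:exit} applies.
\end{proof}

\section{Recovery under Conditions 1 and 2}

We now prove Theorem~\ref{thm:local}. We work in the chart around the starting point $x$, so that initially $u=0$.

In this section the constants $c,C$ may depend on $\eps$ and $q$. The symbol $\poly$ denotes a power of $N$ whose exponent depends on $\eps$ \emph{but not on $q$}. We choose $q$ last, so $\poly/\Lambda$ can be made smaller than any given power of $N$.

\subsection{The experiment}

The schedule first draws $y_0,\dots,y_{3\ell+1}$ uniformly among the separated tuples allowed in Condition 1. With probability at least $(\log N)^{-C}$ it draws a tuple that witnesses the condition at $x$. We condition on this event. Let
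\[
\mathcal I_a=[y_a-\delta,y_a+\delta],\qquad \mathcal J_a=[y_a-2\delta,y_a+2\delta].
\]
The bands $\mathcal J_a$ are disjoint and bounded away from $0$. Band $0$ will store the outcomes, and the other $3\ell+1$ bands are called \emph{wires}.

Choose $\chi_a:[0,b]\to[0,1]$ equal to $1$ on $\mathcal I_a$, supported in $\mathcal J_a$, with $\|\chi_a\|_{C^4}\le C\delta^{-4}$. For each $a$ draw, once and for all, the two \emph{basic words} of Corollary~\ref{cor:basic} with $\psi=\pm\chi_a\log N$. Let $U_a$ and $D_a$ be their $q$-fold repetitions. The multipliers of $U_a$ and $D_a$ are $\Lambda^{\chi_a}$ and $\Lambda^{-\chi_a}$, each times a function with values in $[0,C]$.

Let $\mathcal Y$ be the set on which the factors $A$ of all basic words exceed a small constant $\zeta$. By Corollary~\ref{cor:basic} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:mass}
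\mu(\mathcal Y\cap\mathcal I_a)\ge c_0\delta/2\qquad\text{for every }a.
\end{equation}
We condition on this event too.

Let $G=2\ell+1$. The experiment has the following \emph{events}, in this order: kicks $0,1,\dots,\ell$, and then gates $1,\dots,G$. A gate consists of two steps, of sizes $1/b$ and $1/(2b)$. They are taken in this order if its sign $s_g$ is $+1$, and in the opposite order if $s_g=-1$. Each event other than the last gate is the \emph{source} of its own wire. The \emph{sinks} of these wires are:
\begin{itemize}
\item gates $1$ and $G$, for the wire of kick $0$;
\item gates $2i-1$ and $2i$, for the wire of kick $i\ge1$;
\item gate $g+1$, for the wire of gate $g<G$.
\end{itemize}
A pair formed by the source and a sink of the same wire is a \emph{link}.

Just before each event, we apply $D_a$ for the wire $a$ of which it is the source, and $U_a$ for each wire of which it is a sink. Just after the event we apply the opposite words. After all the events we apply $D_a$ once for every wire. This is the experiment. Its multiplier does not depend on the signs $s=(s_g)$.

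Let $D$ be the smallest even integer above $\log N$. Let $M=\poly$ be an integer power of $N$ that is large enough for the next lemma and exceeds all of the following: the number of moves in the experiment (a kick counts as one move), its step sizes, the norm of $\T$ as a complex bilinear map, and $(2b/c_0)^D$.

\begin{lemma}\label{lem:prop}
The following bounds hold on $[0,b]$.
\begin{enumerate}
\item The multiplier of any consecutive stretch of the experiment has modulus at most $M\Lambda^2$. The bound is $M\Lambda$ for an initial stretch and $M$ for a final stretch.
\item Let $p_{e,e'}$ be the multiplier of the stretch strictly between events $e<e'$, and let $\varphi_{e,e'}(y)=\Lambda^{-2}y\,p_{e,e'}(y)$. Then $0\le\varphi_{e,e'}\le C$. If $(e,e')$ is not a link, then $\varphi_{e,e'}\le C/\Lambda$. If it is a link of wire $a$, then $\varphi_{e,e'}\le C/\Lambda$ off $\mathcal J_a$, and $\varphi_{e,e'}\ge c$ on $\mathcal Y\cap\mathcal I_a$.
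\item The multipliers $p_{\rm exp}$ of the whole experiment and $p_{\rm out}$ of the stretch after gate $G$ lie in $[0,C]$, and are at least $c$ on $\mathcal Y\cap\mathcal I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the height of wire $a$ as $1/q$ times the number of its basic words with positive sign completed so far, minus $1/q$ times the number with negative sign. Heights stay in $[-1,1]$, start at $0$ and end at $-1$. During an event, the height of a wire is $-1$ at its source, $+1$ at its sinks, and $0$ otherwise.

Consider a stretch made of whole basic words and whole gates, over which the height of wire $a$ changes by $h_a$. Its multiplier is $\Lambda^{\sum_ah_a\chi_a}$ times a function with values in $[0,C]$. That function is at least $c$ on $\mathcal Y\cap[0,b/2+2\delta]$, where the multiplier of a gate is at least $1/3$. A general stretch has at most two further incomplete pieces, each of gain at most $N^2$. All the claims follow, since the $\chi_a$ have disjoint supports.
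\end{proof}

We compare the experiment with a \emph{model}. The model starts from $0$, each step acts as $\Phi_\eta$, and kick $i$ adds a vector $\zeta_i\in x^\perp$. Its output $\Psi_s(\zeta)$ is a polynomial in $\zeta=(\zeta_0,\dots,\zeta_\ell)$. In the actual experiment we use kicks of size
\[
\rho=\vartheta\Lambda^{-4},\qquad \vartheta=M^{-7(G+2)}N^{-\ell-2}.
\]
If kick $i$ has direction $Z^{(i)}$, we put $\bar Z_i=PZ^{(i)}\mathbf 1\{|Z^{(i)}|\le2\}$.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item If the $\zeta_i$ are complex vectors with $\sum_i|\zeta_i|\le M^{-6}\Lambda^{-4}$, then every state of the model has norm at most $2M^{-5}\Lambda^{-2}$, and $|\Psi_s(\zeta)|\le\Lambda^{-4}$.
\item Suppose the actual experiment starts from $u_0$ with $|u_0|\le\poly\,\Lambda^{-4}$. With probability $1-O(\Lambda^{-2})$ it ends at
\[
p_{\rm exp}(B)u_0+\Psi_s(\rho\bar Z)+O(\poly\,\Lambda^{-5}).
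\]
The same holds, without the middle term, if the kicks are omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the kicks and the quadratic terms as forcing terms in a linear recursion. If the model states so far have norm at most $R$, then by Lemma~\ref{lem:prop}(1) the next one has norm at most $M\Lambda^2(M^{-6}\Lambda^{-4}+M^3R^2)$. For $R=2M^{-5}\Lambda^{-2}$ this is at most $R$. For the output, the factor $M\Lambda^2$ is replaced by $M$. This proves (1).

For (2), let $\bar u_t$ be the model state and $u_t=\bar u_t+d_t$ the actual one. Apply Lemma~\ref{lem:chart} with $L=\Lambda$. As long as $|u_t|\le\Lambda^{-2}$,
\[
d_{t+1}=(1-\eta_tB)d_t+\eta_t\T(2\bar u_t+d_t,d_t)+O(\poly\,\Lambda^{-6}),
\]
where $\eta_t=0$ for a kick. If $|d_t|\le R$ so far, the next difference is at most
\[
M\Lambda|u_0|+M^4\Lambda^2(4M^{-5}\Lambda^{-2}+R)R+\poly\,\Lambda^{-4}.
\]
By induction, $|d_t|\le R$ throughout for some $R=\poly\,\Lambda^{-3}$. The forcing terms in the recursion for $d_t$ are then $O(\poly\,\Lambda^{-5})$. They are multiplied by at most $M$ on the way to the end.
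\end{proof}

\subsection{The signed mean of the experiment}

Define
\[
\mathcal D(\zeta)=\sum_{s\in\{\pm1\}^G}s_1\cdots s_G\,\Psi_s(\zeta).
\]

\begin{lemma}\label{lem:mean}
There are numbers $\alpha\ge c\,\vartheta^{G+1}N^{-\ell-1}$ and $\Gamma\in[c\,\delta^{3\ell+1},C]$ such that
\[
\E\,\mathcal D(\rho\bar Z)=\alpha\Lambda^{-4}\big(\Gamma\,p_{\rm out}(B)w+O(N^{-\eps})\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the terms of lowest degree.} Let $\Phi_\pm$ be the two versions of a gate, and let $\mathsf L$ be their common linear part. By \eqref{eq:comm}, $\Phi_+(u)-\Phi_-(u)=\kappa_0\T(Bu,Bu)+O(|u|^3)$, where $\kappa_0=1/(4b^3)$. If $f=f_j+O(|u|^{j+1})$ with $f_j$ homogeneous of degree $j\ge1$, then
\[
f(\Phi_+(u))-f(\Phi_-(u))=Df_j(\mathsf Lu)\big[\kappa_0\T(Bu,Bu)\big]+O(|u|^{j+2}).
\]
Composing $f$ with any other step only composes $f_j$ with the linear part of that step. Apply these two rules backwards from the end of the experiment. They show that $\mathcal D$ vanishes to order $G+1$, and that its part $\mathcal D_{G+1}$ of that degree is a sum over ordered binary trees.

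The internal vertices of each tree are the $G$ gates, each used once. The root is gate $G$, every other gate is a child of a later gate, and each leaf is labelled by a kick. A leaf labelled $i$ carries $\zeta_i$. A gate applies $\kappa_0\T$ to its two children. An edge from $e$ to $e'$ applies $Bp_{e,e'}(B)=\Lambda^2\varphi_{e,e'}(B)$. Finally, $p_{\rm out}(B)$ is applied at the root. There are $2G$ edges and $G+1$ leaves, so at $\zeta=\rho\bar Z$ each tree carries the scalar factor $\rho^{G+1}\Lambda^{4G}=\vartheta^{G+1}\Lambda^{-4}$.

\emph{Step 2: negligible terms.} By Lemma~\ref{lem:stable}(1), the polynomial $z\mapsto\mathcal D(z\Lambda^{-4}\bar Z)$ is bounded by $2^G\Lambda^{-4}$ on the disc $|z|\le M^{-7}$. Cauchy's estimate gives
\[
|\mathcal D(\rho\bar Z)-\mathcal D_{G+1}(\rho\bar Z)|\le C\Lambda^{-4}(\vartheta M^7)^{G+2}=C\vartheta^{G+1}N^{-\ell-2}\Lambda^{-4}.
\]
By Lemma~\ref{lem:prop}(2), a tree with an edge that is not a link contributes $O(\poly\,\Lambda^{-5})$. Both errors are $O(1/N)$ relative to $\vartheta^{G+1}N^{-\ell-1}\Lambda^{-4}$.

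\emph{Step 3: the remaining trees.} If every edge is a link, gate $g$ is a child of gate $g+1$. The other child of gate $g$ is kick $\lceil g/2\rceil$ for $2\le g\le2\ell$, and kick $0$ for $g=G$. The children of gate $1$ are labelled from $\{0,1\}$. Unless they are one of each, $\bar Z_0$ appears an odd number of times and the mean is zero. This leaves $2^G$ orderings of a single tree, in which each kick appears twice.

Let $K_i$, for $0\le i\le\ell$, be the product of the two operators $\varphi_{e,e'}(B)$ on the links of kick $i$. Let $A_g$ be the operator on the link from gate $g$ to gate $g+1$, and put $A_0=K_0$. We have $\E\bar Z_i\bar Z_i^\top=\nu I$ on $x^\perp$, with $\nu=(1-o(1))/N$. Averaging over the kicks one at a time, the total mean of these trees is
\[
(2\kappa_0)^G\vartheta^{G+1}\nu^{\ell+1}\Lambda^{-4}\,p_{\rm out}(B)\,\T(\mathcal N),
\]
where $\T(\mathcal N)=\sum_j\T(\mathcal Ne_j,e_j)$ and
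\[
\mathcal N=A_{2\ell}\,\mathcal M_\ell\,A_{2\ell-2}\cdots A_2\,\mathcal M_1\,A_0,\qquad\mathcal M_i=\mathcal M(K_i,A_{2i-1}).
\]

\emph{Step 4: the signal.} The functions involved are bounded polynomials of polylogarithmic degree on $[0,b]$. By Markov's inequality for polynomials, their Lipschitz constants are polylogarithmic. So Condition 2 applies after division by a constant, and since $\lambda\ge N^{1/4+\eps}$ it gives
\[
\mathcal M_i=\gamma_iI+\lambda^2\big(\g{w,K_iw}\g{w,A_{2i-1}w}\,ww^\top+\mathcal E_i\big),\qquad|\gamma_i|\le CN,\quad\|\mathcal E_i\|\le CN^{-\eps}.
\]
Expand the product $\lambda^{-2\ell}\mathcal N$, and estimate its terms in the nuclear norm. The operators $A_{2i}$ and $A_{2i-2}$ belong to different wires, so $\|A_{2i}A_{2i-2}\|\le C/\Lambda$. Hence a term containing some $\gamma_iI$ is $O(\poly/\Lambda)$. A term containing both some $ww^\top$ and some $\mathcal E_i$ has rank one, so it is $O(N^{-\eps})$. The term containing only the $\mathcal E_i$ is $O(N^{1-\eps\ell})=O(N^{-\eps})$. The one remaining term is a multiple of $(A_{2\ell}w)(A_0w)^\top$.

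Now $|\T(\mathcal R)|\le2\lambda\|\mathcal R\|_*$ for any matrix $\mathcal R$, and $\T(z,z')=\lambda\g{w,z}\g{w,z'}w+O(|z||z'|)$. It follows that
\[
\T(\mathcal N)=\lambda^G\big(\Gamma w+O(N^{-\eps})\big),\qquad\Gamma=\prod_{i=0}^\ell\g{w,K_iw}\prod_{g=1}^{2\ell}\g{w,A_gw}.
\]
Each of the $3\ell+1$ factors lies in $[c\delta,C]$, by Lemma~\ref{lem:prop}(2) and \eqref{eq:mass}. The lemma follows with $\alpha=(2\kappa_0)^G\vartheta^{G+1}\nu^{\ell+1}\lambda^G$.
\end{proof}

\subsection{Adding up the outcomes}

We first turn the signed mean into an ordinary mean. A \emph{flip} is a step of size $2/y_0$. Its multiplier $\tau(y)=1-2y/y_0$ is close to $-1$ on $\mathcal J_0$. A \emph{trial} is defined as follows. Draw $s$ uniformly, and draw $\iota$ from the $\mathrm{Bin}(D,1/2)$ law conditioned on $(-1)^\iota=-s_1\cdots s_G$. Apply $D-\iota$ flips, then the experiment with signs $s$, and then $\iota$ flips.

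Every trial has the same multiplier
\[
E(y)=\tau(y)^Dp_{\rm exp}(y).
\]
We have $E(0)=1$ and $0\le E\le CM$, and $E\ge c$ on $\mathcal Y\cap\mathcal I_0$ because $D\delta=O(1)$. The \emph{outcome} of the trial is $\xi=\tau(B)^\iota\Psi_s(\rho\bar Z)$, and $|\xi|\le M\Lambda^{-4}$. By the binomial theorem,
\[
\E[\tau(y)^\iota\mid s]=(1-y/y_0)^D-s_1\cdots s_G\,(y/y_0)^D .
\]
On $\mathcal J_0$ the first term is at most $(C\delta)^D=N^{-\omega(1)}$, while $(y/y_0)^D\in[c,C]$. With $P_0=\mathbf 1_{\mathcal J_0}(B)$, Lemma~\ref{lem:mean} therefore gives
\begin{equation}\label{eq:Exi}
P_0\,\E\xi=-2^{-G}\alpha\Lambda^{-4}\,P_0(B/y_0)^D\big(\Gamma p_{\rm out}(B)w+O(N^{-\eps})\big).
\end{equation}

Next we choose the number of trials. Let $r=\lfloor10^{-4}\eps\log N\rfloor$, $d_1=\lceil C_2\log N\rceil$, $n=2^{d_1}$ and $n_*=\binom{d_1}{r}$. Since $n_*\ge(d_1/r)^r$, we can choose $C_2=C_2(\eps)$ so that
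\begin{equation}\label{eq:nstar}
n_*\ge\big(MN^{\ell+3}\vartheta^{-G-1}\big)^2 .
\end{equation}
Then $n=\poly$. Apply Lemma~\ref{lem:filter}, with this $n$ and a fresh angle $\phi$, to
\[
\psi(y)=\frac12\log\frac{1+1/n}{E(y)+1/n}.
\]
As $E$ has polylogarithmic degree, $\|\psi\|_{C^4}\le\poly$, and we can take $L=\poly$. Cut the resulting word into $n$ consecutive pieces of length $L$. Each piece has gain at most $\poly$.

A \emph{cycle} consists of the next piece, run twice, followed by an independent trial. We run $n$ cycles, and we label each by the number $j\in\{0,\dots,n-1\}$ of cycles that come after it. Let $R_j$ be the multiplier of these last $j$ cycles, and let $\Theta_j$ be the product $\Theta_I$ over the last $jL$ indices. By \eqref{eq:filter},
\begin{equation}\label{eq:R}
R_j(y)=e^{O(1)}\Big(\frac{(1+1/n)E(y)}{E(y)+1/n}\Big)^{j}\,\frac{\Theta_j(s(y))^2}{\Theta_j(0)^2}\ \ge0 .
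\end{equation}
The middle factor is at most $e$ everywhere and at least $c$ on $\mathcal Y\cap\mathcal I_0$. The same formula and \eqref{eq:ratio} show that every run of consecutive cycles has multiplier at most $\poly$.

Call cycle $j$ \emph{active} if $j$ has exactly $r$ nonzero binary digits and $|\Theta_j(0)|\ge e^{-100r}$. Let $\mathcal A$ be the set of active cycles. In all other cycles we omit the kicks, which does not change any multiplier.

\begin{lemma}\label{lem:memory}
For $j\in\mathcal A$ we have $R_j\le CN^{\eps/40}$ on $[0,b]$. With probability at least $9/10$ over $\phi$,
\[
\int_{\mathcal Y\cap\mathcal I_0}\sum_{j\in\mathcal A}R_j\,d\mu\ \ge\ c\,\delta\,n_*N^{-\eps/40}.
\]
\end{lemma}

\begin{proof}
If $j$ has $r$ nonzero digits, the last $jL$ indices form $r$ aligned dyadic blocks. So $|\Theta_j|\le4^r$ by \eqref{eq:block}. The first claim follows from \eqref{eq:R} and $e^{203r}\le N^{\eps/40}$.

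If $\phi$ were uniform on the whole circle, $\log|\Theta_j(s)|$ would have mean zero for every $s$. Its negative part would then have mean at most $r\log4$. The actual law of $\phi$ has density at most $3/2$ with respect to the uniform one, so
\[
\mathbb P\big(|\Theta_j(s)|<e^{-100r}\big)\le0.021 .
\]
Choose $j$ uniformly among the $n_*$ numbers with $r$ nonzero digits, and $y$ from the normalized restriction of $\mu$ to $\mathcal Y\cap\mathcal I_0$. By Markov's inequality, with probability at least $9/10$ over $\phi$, at least half of the pairs $(j,y)$ have both $|\Theta_j(0)|$ and $|\Theta_j(s(y))|$ at least $e^{-100r}$. For these pairs $j$ is active and $R_j(y)\ge ce^{-203r}$. Now use \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

The schedule consists of the $n$ cycles, then the word $U_0$, then the exit schedule. It is admissible. We condition on the event of Lemma~\ref{lem:memory}. The outcomes $\xi_j$ of the active cycles are then independent copies of $\xi$.

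\emph{The state after the cycles.} By Lemma~\ref{lem:chart}(1) and induction, a word of length and gain at most $\poly$ maps a state $u$ with $|u|\le\poly\,\Lambda^{-4}$ to $p(B)u+O(\poly\,\Lambda^{-6})$. This applies to the pieces and to the runs of flips. Together with Lemma~\ref{lem:stable}(2), it shows that a cycle acts on such a state by applying its multiplier, adding $\xi_j$ if it is active, and adding an error $O(\poly\,\Lambda^{-5})$. The exceptional events have total probability $O(n\Lambda^{-2})=o(1)$.

Let $M'=\poly$ bound the multipliers of all runs of consecutive cycles. For $q$ large, the error in each cycle is smaller than $\Lambda^{-4}$. So by induction the state between cycles never exceeds $2nMM'\Lambda^{-4}$, and after the last cycle
\[
u=\sum_{j\in\mathcal A}R_j(B)\,\xi_j+O(\poly\,\Lambda^{-5}).
\]

\emph{Reading the sum.} The word $U_0$ has gain at most $\poly\,\Lambda$. While it runs, the state stays below $\poly\,\Lambda^{-3}$, so its nonlinear errors add up to $O(\poly\,\Lambda^{-5})$. Its multiplier is at most $C$ off $\mathcal J_0$. On $\mathcal J_0$ it equals $\Lambda\varphi_*$, where $0\le\varphi_*\le C$ and $\varphi_*\ge c$ on $\mathcal Y\cap\mathcal I_0$. Put $\varphi_*=0$ off $\mathcal J_0$. By Lemma~\ref{lem:chart}(2), the gradient at the point reached after $U_0$ is
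\[
\nabla H=-\Lambda\,B\varphi_*(B)\sum_{j\in\mathcal A}R_j(B)\,\xi_j+O(\poly\,\Lambda^{-4}).
\]
Define
\[
\Sigma(y)=y\,\varphi_*(y)\,(y/y_0)^D\sum_{j\in\mathcal A}R_j(y).
\]
By Lemmas~\ref{lem:memory} and~\ref{lem:prop}(3),
\[
0\le\Sigma\le Cn_*N^{\eps/40},\qquad\int\Sigma\,p_{\rm out}\,d\mu\ge c\,\delta\,n_*N^{-\eps/40}.
\]

The root mean square of $\sum_jR_j(B)(\xi_j-\E\xi)$ is at most $C\sqrt{n_*}\,N^{\eps/40}M\Lambda^{-4}$. By \eqref{eq:nstar} and the lower bound on $\alpha$, this is $o(\alpha\Lambda^{-4}n_*/N)$. So \eqref{eq:Exi} and Chebyshev's inequality give, with probability $1-o(1)$,
\[
\nabla H=2^{-G}\alpha\Lambda^{-3}\Big(\Gamma\,\Sigma(B)\,p_{\rm out}(B)\,w+O\big(n_*N^{-\eps/2}\big)\Big).
\]
The vector in parentheses has norm at most $Cn_*N^{\eps/40}$. Its inner product with $v$ is at least $c\,\delta^{3\ell+2}n_*N^{-\eps/40}$. Hence
\[
\g{v,\nabla H}\ge N^{-\eps/10}|\nabla H|,\qquad|\nabla H|\ge\Lambda^{-3}/\poly\ge N\Lambda^{-4},
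\]
and Lemma~\ref{lem:exit} applies. The events on which we conditioned have total probability at least $(\log N)^{-C}$. This proves the theorem. \qed

\section{Checking Conditions 1 and 2: regularity of stationary points}

For a point $x$, write $W_z=PW[z]P$. In an orthonormal basis containing $x$, entries of $W$ with different multisets of indices are independent. So for fixed $x$ the following three objects are independent: the vector $PW[x,x]$, whose coordinates have variance $1/(3N)$; the GOE matrix $W_x$, whose off-diagonal entries have variance $1/(6N)$; and the restriction of $W$ to $x^\perp$. The matrix $B$ is determined by $W[x]$, and so is independent of that restriction.

\subsection{Spreading of the spike}

\begin{lemma}\label{lem:spread}
For every $k\ge1$ there is $\varrho>0$ such that, outside an event of probability $e^{-2N}$, the following holds if $\|W\|\le K$. For every $x$ with $|m(x)|\le1/2$ and $|PW[x,x]|\le\varrho$, and every monic polynomial $p$ of degree $k$, we have $|p(W_x)w|\ge\varrho$.
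\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the minimum of $|p(W_x)w|$ over such $p$. A minimizer can be chosen with all its roots in $[-K,K]$, so $\Delta$ is $C_k$-Lipschitz. Take a $\varrho$-net of $\{|m|\le1/2\}$ with at most $(3/\varrho)^N$ points. If the conclusion fails, some point of the net has $|PW[x,x]|\le C\varrho$ and $\Delta(x)\le C_k\varrho$.

For fixed $x$ these two events are independent, and the first has probability at most $(C\varrho)^{N-1}$. Tridiagonalize $W_x$ starting from $w/|w|$ \cite{DE}. This gives $\Delta(x)=|w|\prod_{i\le k}b_i$, where $\sqrt{6N}\,b_i$ has the $\chi$ distribution with $N-1-i$ degrees of freedom. So the second event has probability at most $k(C_k\varrho^{1/k})^{N-1-k}$. For small fixed $\varrho$ and large $N$, the union bound is at most $e^{-2N}$.
\end{proof}

\subsection{A uniform unfolding estimate}

\begin{lemma}\label{lem:unfold}
There is $C_0$ such that, outside an event of probability $e^{-2N}$, Condition 2 holds at every point of the sphere if $\|W\|\le K$.
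\end{lemma}

\begin{proof}
For $z,z'\in x^\perp$ we have $\g{z',\mathcal M(A,A')z}=\tr(A\T_{z'}A'\T_z)$, where $\T_z=W_z+\lambda\g{w,z}ww^\top$. Let $z,z'$ be unit vectors and $\|A\|,\|A'\|\le1$. The term quadratic in $\lambda$ is the rank-one term of Condition 2. The two cross terms are at most $K\lambda$ each. It remains to study $\tr(AW_{z'}A'W_z)$.

Fix $x$, condition on $W[x]$, and fix an eigenbasis of $B$. Let $A,A'$ be diagonal in this basis with entries $\pm1$. Summing over the six pairings of indices gives
\[
\E\tr(AW_{z'}A'W_z)=\frac{\tr A\,\tr A'}{6N}\g{z,z'}+O(1).
\]
The map from the unsymmetrized Gaussian array to $W_z$ is a contraction of rank at most $N^2$. So the trace is a quadratic form, in independent $\mathcal N(0,1/N)$ variables, whose matrix has operator norm at most $1$ and Frobenius norm at most $N$. By the Hanson--Wright inequality \cite{RV}, it deviates from its mean by more than $t\le N$ with probability at most $2e^{-ct^2}$.

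Take $t=C\sqrt{N\log N}$. Use a union bound over the $4^N$ pairs $(A,A')$, over $z,z'$ in a $1/4$-net, and over $x$ in an $N^{-10}$-net. By bilinearity in $(A,A')$, we get the required operator bound at each point of the last net, for all diagonal $A,A'$ with entries in $[-1,1]$. These include $f(B)$ and $f'(B)$.

Finally, $\|f(\mathsf S)-f(\mathsf S')\|_F\le\mathrm{Lip}(f)\|\mathsf S-\mathsf S'\|_F$ for symmetric matrices. Hence $Pf(B)P$ and $Pf'(B)P$ are $O(N^3)$-Lipschitz in $x$ in the Frobenius norm. Moving $x$ to the nearest net point changes the trace by $o(1)$, and the bound extends to all $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:check}]
Assume $\|W\|\le K$ and the conclusions of Lemma~\ref{lem:unfold} and of Lemma~\ref{lem:spread} with $k=3\ell+2$. Let $x$ be $\kappa$-stationary. We have
\[
\nabla H(x)=\lambda m^2w+PW[x,x],\qquad\hat B=B_0-2\lambda m\,ww^\top,\qquad B_0=3H(x)I-2W_x.
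\]
The first identity gives $\lambda m^2|w|\le2K$.

If $|m|\ge1/2$, then $|w|\le8K/\lambda$. In this case $m<0$ would give $\hat B\preceq-I$, so $x\in\mathcal V$. Assume from now on that $|m|<1/2$. Then $m^2\le3K/\lambda$, so $|w|=1-o(1)$ and $\|B_0\|\le4K$.

Suppose $|\lambda m|>40K$. Since $\hat B\succeq-\kappa I$, the number $\gamma=-2\lambda m$ is positive, and so it exceeds $80K$. The top eigenvalue of $\hat B$ lies in $[\gamma|w|^2-4K,\gamma+4K]\subset[70K,N]$. The others are at most $4K$, by interlacing. A top unit eigenvector $e$ satisfies $\gamma\g{e,w}^2\ge\gamma|w|^2-8K$. After choosing the sign of $e$, this shows that $x$ has an outlier.

Suppose $|\lambda m|\le40K$. Then $\|B\|\le84K\le b/2$ and $|PW[x,x]|=o(1)$. The matrices $\hat B$ and $-2W_x$ differ by a multiple of $I$ and a multiple of $ww^\top$, so they generate the same Krylov spaces from $w$. By Lemma~\ref{lem:spread}, $|p(\hat B)w|\ge2^k\varrho$ for every monic $p$ of degree $k$. Since $\|B-\hat B\|\le\kappa$, we get $\int p^2\,d\mu\ge\varrho^2$ for every such $p$ with roots in $[0,b]$.

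Choose the centers $y_a$ one at a time. Let $p$ vanish at the centers already chosen, with all its remaining roots at $0$; there is at least one of these. For a small constant $c'=c'(\eps)$, we have $p^2\le\varrho^2/2$ within distance $2c'$ of the roots. So the set of points farther than $2c'$ from the roots has $\mu$-mass at least $\varrho^2/(2b^{2k})$. That set is covered, within $[0,b/2]$, by at most $b/\delta$ intervals $[y-\delta,y+\delta]$ with $y\in\delta\mathbb Z$. One of them has mass at least $\varrho^2\delta/(2b^{2k+1})$, and we take its center. This gives Condition 1 for small $c_0$. Condition 2 holds by Lemma~\ref{lem:unfold}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reach}}

We adapt the coupling argument of \cite{JGNKJ}. All steps have size $\eta=N^{-2}$, and they are grouped into blocks of $L_0=\lceil N^3/\kappa\rceil$ steps. The schedule stops after a uniformly random number of blocks, less than $\kappa^{-15}$. The second derivatives of $H$ are $O(N)$, so each step satisfies
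\begin{align}
H(X_{t+1})&\ge H(X_t)+\tfrac\eta2|\nabla H(X_t)|^2-CN\sigma|Z_t|,\label{eq:ascent}\\
|X_{t+1}-X_t|&\le2\eta|\nabla H(X_t)|+2\sigma|Z_t|.\label{eq:move}
\end{align}

We claim that, in a block started at a point $x$ that is not $\kappa$-stationary, $\sum_t\frac\eta2|\nabla H(X_t)|^2\ge\kappa^{13}$ with probability at least $1/3$. Let $r_0=\kappa/N^4$. If $|\nabla H(x)|>r_0$, the first term of the sum is already large enough. Otherwise the lowest eigenvalue of $\hat B$ is $-\kappa'<-\kappa$. Let $e$ be a unit eigenvector for it.

Couple two copies of the block by reflecting the first noise vector in $e^\perp$ and keeping the later ones equal. By \eqref{eq:chart}, their difference $d_1$ after one step is parallel to $e$, and $|d_1|\ge\sigma/N$ with probability $1-o(1)$. On the ball $|u|\le r_0$, the Jacobian of \eqref{eq:chart} is $I-\eta\hat B+O(\eta Nr_0+\sigma)$. Moreover $\|I-\eta\hat B\|=1+\eta\kappa'$ and $L_0(\eta Nr_0+\sigma)=o(1)$. If both copies stayed in the ball, their final difference would be
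\[
(1+\eta\kappa')^{L_0-1}\big(d_1+o(|d_1|)\big),
\]
whose norm is at least $e^{N/3}\sigma/N>2r_0$. This is impossible, so each copy leaves the ball with probability at least $1/2-o(1)$. When it does, \eqref{eq:move} gives $\sum_t\eta|\nabla H(X_t)|\ge r_0/5$. By Cauchy--Schwarz,
\[
\sum_t\tfrac\eta2|\nabla H(X_t)|^2\ge\frac{r_0^2}{50L_0\eta}\ge\kappa^{13}.
\]
This proves the claim.

In each block, the expected total of the last terms in \eqref{eq:ascent} is at most $CNL_0\sigma\le C\kappa^{15}$. The oscillation of $H$ is $O(N)$. Summing \eqref{eq:ascent} over $\kappa^{-15}$ blocks, the expected fraction of blocks that start at a point that is not $\kappa$-stationary is at most $CN\kappa^2=o(1)$. This is the probability that the schedule ends at such a point. \qed

\end{document}
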